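\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumitem}

\newcommand{\CDH}{\ensuremath{\mathsf{CDH}}}
\newcommand{\filt}{\mathcal{F}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\rs}{{\restriction}}

\swapnumbers
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\title{There may be no non-meager $P$-filters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, relative to a supercompact cardinal, it is consistent that every $P$-filter on $\omega$ is meager. Consequently, ZFC does not decide whether there is a countable space $X$ with a unique non-isolated point such that $C_p(X)$ is countable dense homogeneous, nor whether there is a countable dense homogeneous filter.
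\end{abstract}

\maketitle

\section{Introduction}

Spaces are Tychonoff. Filters are proper filters on $\omega$ that contain the cofinite sets, and they carry the topology inherited from $2^\omega$. A filter is a \emph{$P$-filter} if each of its countable subfamilies has a pseudointersection in the filter.

A separable space is \emph{countable dense homogeneous} (\CDH) if its autohomeomorphisms act transitively on its countable dense subsets. Tkachuk asked for which $X$ the function space $C_p(X)$ is \CDH. Hern\'andez-Guti\'errez \cite{hg} settled the case of a countable $X$ with one non-isolated point: this happens exactly when the neighborhoods of that point trace a non-meager $P$-filter. Non-meager $P$-filters are also exactly the \CDH{} filters \cite{hg-hr,kmz} and exactly the hereditarily Baire filters \cite{marciszewski}. Whether these theorems always have examples is an old problem, studied by Just, Mathias, Prikry and Simon in 1990.

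\begin{ques}\cite{jmps}\label{main-ques}
Does ZFC prove that there is a non-meager $P$-filter?
\end{ques}

Such a filter exists if $\mathfrak t=\mathfrak b$, if $\mathfrak b<\mathfrak d$, or if $\mathrm{cof}([\mathfrak d]^\omega)=\mathfrak d$. So a negative answer needs $\mathfrak b=\mathfrak d>\aleph_\omega$ and inner models with large cardinals; see \cite[section 4.4.C]{bart}. In particular, the models without $P$-points of Shelah \cite{shelah-proper} and of Chodounsk\'y and Guzm\'an \cite{cg,cgv} all contain non-meager $P$-filters. For recent work on these filters see \cite{medini}. We answer Question \ref{main-ques} in the negative.

\begin{thm}\label{thm-main}
If ZFC with a supercompact cardinal is consistent, then so is ZFC with the statement that every $P$-filter is meager.
\end{thm}

\begin{coro}
Relative to a supercompact cardinal, each of the following is independent of ZFC.
\begin{enumerate}[label=(\alph*)]
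\item There is a countable space $X$ with a unique non-isolated point such that $C_p(X)$ is \CDH.
\item There is a \CDH{} filter.
\item Some product of a non-empty family of filters is \CDH.
\item There is a countable non-discrete space $X$ such that $C_p(X)$ is hereditarily Baire.
\end{enumerate}
\end{coro}
\begin{proof}
Each statement is equivalent to the existence of a non-meager $P$-filter: see \cite{hg} for (a), \cite[Theorem 10]{kmz} for (b), \cite{medini} together with (b) for (c), and \cite{marciszewski} or \cite[section 5]{dkm} for (d). So they hold under CH and fail in the model of Theorem \ref{thm-main}.
\end{proof}

Here is the plan of the proof. Over a model with a singular cardinal $\mu$ and a scale of length $\mu^{+++}$ at $\mu$, we add $\mu^{++}$ Hechler-like reals $d_h$. A non-meager filter contains, for each $h$, a set $A_h$ with infinitely many gaps of the form $[k,d_h(k))$. The scale selects $\mu^{+++}$ sequences of these sets. If all the sequences have pseudointersections in the filter, then $\mu^{+++}$ of the pseudointersections are controlled below a single coordinate of the forcing. A later coordinate, called a splitter, makes two of the sequences take turns in having gaps, so that their pseudointersections are almost disjoint. The forcing is not an iteration, because splitters act on earlier coordinates. Most of the work goes into showing that small sets of coordinates do not notice this, and into the chain condition.

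Controlling the $n$-th set of a sequence on the $n$-th interval of a partition is the way $P$-points are destroyed in \cite{shelah-proper,cg}. Our conditions elaborate the tree version of Hechler forcing, cf.\ \cite{bd}. Lemma \ref{gap} has a role like that of sweetness in \cite{shelah-solovay}.

Section \ref{ground} prepares the ground model. Sections \ref{states} and \ref{restr} introduce and compare certain topological spaces, Section \ref{forcing} assembles them into a forcing notion, and Section \ref{proof} completes the proof.

\section{The ground model}\label{ground}

The objects in the next proposition are of familiar kinds; see \cite{jech} for scales in Prikry extensions and \cite{todorcevic} for coherent sequences.

\begin{propo}\label{prep}
Relative to a supercompact cardinal, the following is consistent. There are cardinals $\lambda<\mu$ such that $\lambda$ is $\beth_\omega(\lambda)$-supercompact, $\mu$ is a strong limit, and, with $\kappa=\mu^{++}$ and $\theta=\mu^{+++}$, we have $2^\mu=\theta$ and:
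\begin{enumerate}[label=(\alph*)]
\item There are $0=\mu_0<\mu_1<\cdots$, cofinal in $\mu$, with each $\mu_{n+1}$ a limit ordinal, and a sequence $\pair{s_\gamma:\gamma<\theta}$ that is increasing and cofinal in $\prod_n[\mu_n,\mu_{n+1})$ modulo finite sets.
\item There are a set $S\subset\kappa$ of ordinals of countable cofinality and, for each limit $\beta<\kappa$ of cofinality $<\mu$, a club $C_\beta\subset\beta$ with no limit point in $S\cap\beta$. For $\delta\in S$ the order type of $C_\delta$ is $\mu$, and every club of $\kappa$ includes $C_\delta$ for some $\delta\in S$.
\item There are a partition $\mathcal K$ of $\theta$ into $\theta$ pieces and functions $Z_\gamma:\gamma\to2$, for $\gamma<\theta$, any two of which differ at finitely many points of their common domain. For every $K\in\mathcal K$ and unbounded $Y\subset\theta$ there are $\gamma<\gamma'$ in $Y$ and $b\in K\cap\gamma$ with $Z_\gamma(b)\ne Z_{\gamma'}(b)$.
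\end{enumerate}
\end{propo}
\begin{proof}
By \cite{laver} we may start with $\mu$ supercompact and $2^\mu=\theta$. Reflection gives $\lambda$. Let $S$ be the set of ordinals below $\kappa$ of cofinality $\mu$. Shelah's club guessing theorem \cite[Theorem 2.17]{am} gives clubs $C_\delta\subset\delta$ of type $\mu$, for $\delta\in S$, such that every club of $\kappa$ includes one of them. For $\beta$ of smaller cofinality let $C_\beta$ have type $<\mu$.

Add a Prikry sequence $\pair{p_n}$ for a normal measure on $\mu$. This adds no bounded subsets of $\mu$ and has the $\mu^+$-cc, so (b) holds. For $\gamma\le\theta$ let $g_\gamma:\mu\to\mu$ represent $\gamma$ in the ultrapower. The functions $n\mapsto g_\gamma(p_n)$ are increasing modulo finite sets. To get (a) it suffices to see that those with $\gamma<\theta$ are cofinal in $\prod_ng_\theta(p_n)$. Given a name for a member of this product and a condition, a direct extension makes almost all values equal to $F(p_0,\dots,p_n)<g_\theta(p_n)$ for a ground model function $F$. For each stem $t$ the function $\alpha\mapsto F(t,\alpha)$ represents an ordinal below $\theta$. Take $\gamma$ above these $\mu$ ordinals and use a diagonal intersection.

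Finally, fix $\mathcal K$ with unbounded pieces and force with the initial segments $\pair{Z_\gamma:\gamma\le\eta}$, $\eta<\theta$, of a sequence that coheres modulo finite sets. This forcing is $(\kappa+1)$-strategically closed: the second player makes her top functions extend one another and takes unions at limits. So it preserves everything obtained so far. If (c) fails for $K$, then some $Z:K\to2$ agrees with each $Z_\gamma$ at all but finitely many points of $K\cap\gamma$. Below any condition, build conditions of heights $\eta_0<\eta_1<\cdots$ whose top functions extend one another and which decide $Z(b_k)$ for points $b_k\in K\cap[\eta_k,\eta_{k+1})$. At $\eta=\sup_k\eta_k$ use the union of the top functions, changed to disagree with $Z$ at every $b_k$. This condition refutes the assumption on $Z$.
\end{proof}

From now on we work in this model. Let $\Lambda$ be the ordinal product $\theta\cdot\kappa$. We replace $S$ and the sets $C_\delta$ by their images under $\alpha\mapsto\theta\cdot\alpha$, so that the $C_\delta$ guess the clubs of $\Lambda$.

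Let $\delta\in S$ and let $\pair{\xi_\eta:\eta<\mu}$ enumerate $C_\delta$. The \emph{blocks} of $\delta$ are the intervals $B^\delta_\eta=(\xi_\eta,\xi_{\eta+1}]$, and its $n$-th \emph{zone} is $(\xi_{\mu_n},\xi_{\mu_{n+1}}]$. The maximum of an interval is its \emph{top}.

There are two kinds of \emph{coordinates}. The \emph{Hechler coordinates} are the ordinals $\theta\cdot\alpha+1$, $\alpha<\kappa$. To define the others, write $\mathcal K=\{K_{\alpha,\tau}:\alpha<\Lambda,\tau<\theta\}$. For $\delta\in S$ and $b\in K_{\alpha,\tau}$ choose a successor ordinal $\nu(\delta,b)<\Lambda$ above $\delta$ and $\alpha$, so that these ordinals are distinct and are not Hechler coordinates. We call $\nu=\nu(\delta,b)$ a \emph{splitter} with \emph{frame} $\delta$. Its \emph{layer} number $n$ is the interval $(\xi_{s_b(n)+1},\xi_{\mu_{n+1}}]$. The blocks of a layer or zone are the blocks of $\delta$ contained in it.

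Two layers, or two zones, are \emph{compatible} if they are disjoint or one is contained in $B\setminus\{\max B\}$ for some block $B$ of the other. A family of layers is \emph{thin} if, for every splitter $\nu$, all but finitely many layers of $\nu$ are compatible with all its members. By Proposition \ref{prep}(b), a point of $S$ that lies in a zone lies in one of its blocks. Hence finite families are thin.

\begin{lemma}\label{tidy}
Let $c$ be a set of fewer than $\mu$ splitters. We can declare all but finitely many layers of each $\nu\in c$ \emph{tidy}, so that tidy layers with different numbers are compatible and the tidy layers with any given number form a thin family.
\end{lemma}
\begin{proof}
Let $Y$ be the set of points of $S$ that are limits of endpoints of zones of frames of members of $c$; then $|Y|<\mu$. We claim that for all $\alpha<\beta$ one can discard finitely many zones of each $\delta\in Y\cap(\theta\cdot\alpha,\theta\cdot\beta]$ so that the remaining ones are pairwise compatible and lie in $(\theta\cdot\alpha,\theta\cdot\beta)$. Use induction on $\beta\le\kappa$. The only non-trivial case is that of a limit $\beta$ of cofinality $<\mu$. There we apply the hypothesis to the intervals into which the club from Proposition \ref{prep}(b) cuts $(\alpha,\beta)$; if $\theta\cdot\beta\in Y$, these correspond to its blocks.

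Call a layer tidy if its zone remains. Thinness is clear with respect to frames in $Y$. If $\delta\in S\setminus Y$, the relevant zones that come close to $\delta$ contain $\delta$ and form a chain, and almost all zones of $\delta$ lie inside a block of the smallest one.
\end{proof}

Let $X\subset\Lambda$ and $\delta\in S$. Suppose that $f\in\prod_n[\mu_n,\mu_{n+1})$, that $\mathcal U$ is a free ultrafilter on $\omega$, and that $X$ meets $B^\delta_{f(n)}$ for $\mathcal U$-most $n$. The least $\gamma$ with $f\le_{\mathcal U}s_\gamma$ is called a \emph{$\delta$-index} of $X$. We say that $X$ \emph{lies on side $i$} of $\nu=\nu(\delta,b)$ if $Z_\gamma(b)=i$ for all $\delta$-indices $\gamma>b$ of $X$. If $X$ lies on neither side, then $\nu$ \emph{splits} $X$.

\begin{lemma}\label{sides}
\begin{enumerate}[label=(\alph*)]
\item At most $|X|^\omega+2^{\mathfrak c}$ splitters split $X$, and each of them splits a countable subset of $X$.
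\item The sets on side $i$ of $\nu$ are closed under subsets and finite unions. If $X_0$ and $X_1$ lie on sides $0$ and $1$, then only finitely many layers of $\nu$ have a block that meets both.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $X$ has $\delta$-indices only if $\delta$ is a limit point of $X$, and then at most $|X|^\omega+2^{\mathfrak c}$ of them. Each is witnessed by a countable subset, and two indices are separated by finitely many $b$. This gives (a). An index of a finite union is an index of one of its terms. Infinitely many blocks as in (b) would give a common index above $b$.
\end{proof}

\section{Spaces of states}\label{states}

Each splitter will assign a \emph{tag} to every block $[h,\zeta]$ of its layers. Tags are defined, by recursion, at the end of this section. For now we need only that a tag has a \emph{support}, which is a closed set $a$ with $h\in a\subset\zeta$ and $|a|<\lambda$. Here a set $c$ of fewer than $\mu$ coordinates is \emph{closed} if
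\begin{itemize}
\item it contains every splitter that splits it, and
\item for each splitter $\nu\in c$, it contains the minimum of each layer of $\nu$ and includes the support that $\nu$ assigns to each block that meets $c$.
\end{itemize}
By Lemma \ref{sides}(a), every set of fewer than $\lambda$ coordinates is contained in a closed set of size $<\lambda$, and similarly for ``at most $\lambda$''. The empty set and the singletons of Hechler coordinates are closed. The letters $a,c,e$ denote closed sets.

\subsection*{Germs}
Let $T_e$ be the set of triples $(\nu,n,E)$, where $\nu\in e$ is a splitter, called the \emph{owner}, and $E$ is a set of blocks of the $n$-th layer of $\nu$ that meet $e$. The \emph{flip} of the triple replaces $E$ by the set $E'$ of the other blocks of this layer that meet $e$. The triple \emph{cuts} $X$ if $X$ meets both a member of $E$ and a member of $E'$. A set of triples is \emph{symmetric} if it is closed under flips. It is \emph{pointwise closed} if, for all $\nu$ and $n$, its sets $E$ form a closed set in the product topology.

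A set $\Gamma\subset T_e$ is \emph{large} if for each splitter $\nu\in e$ there are $X_0,X_1\subset e$, on sides $0$ and $1$ of $\nu$, such that for almost all $n$ the following holds: $\Gamma$ contains, together with its flip, every $(\nu,n,E)$ in which $E$ contains all blocks of the layer that meet $X_0$ and none that meets $X_1$. By Lemma \ref{sides}(b), large sets are closed under finite intersections and contain triples on almost all layers of each splitter in $e$. Every large set includes a symmetric, pointwise closed large set.

For $c\subset e$, a triple with owner in $c$ has a \emph{trace} in $T_c$, obtained by discarding the blocks that miss $c$. Traces of large sets are large, as one sees by replacing $X_i$ with the points of $c$ in the blocks that meet $X_i$. Traces of pointwise closed sets are pointwise closed, by compactness. Since $c$ is closed, the triples that have their owner in $c$ or do not cut $c$ form a large set.

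A \emph{germ} on $e$ is a countably complete ultrafilter on $T_e$, possibly principal, that contains a set of triples whose layers form a thin family. We attribute to a germ the properties of almost all its triples. For example, it has a definite layer \emph{number}. A germ with a constant owner is a \emph{gate}; it has a definite layer, and it \emph{freezes} the blocks that belong to $E$ for almost all its triples, together with the ordinals in them. Any other germ is a \emph{reservation}.

\subsection*{States}
A \emph{state} $x$ on $e$ consists of the following finite data.
\begin{itemize}
\item Finitely many \emph{active} Hechler coordinates in $e$, each with a \emph{stem} in $\omega^{<\omega}$.
\item Finitely many germs on $e$, with at most two gates for each owner.
\item A \emph{counter} for each coordinate. It is in $\{0,1\}$ for an active Hechler coordinate, in $\{0,1,2,3\}$ for a splitter with two gates, and $0$ otherwise. The lower gate of a splitter with counter $\ge2$ is \emph{expired}.
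\item For each gate, finitely many \emph{debts} $(B,D)$ on distinct blocks $B$ of its layer that meet $e$. Here $D\subset\omega$ is cofinite if the gate freezes $B$, and finite otherwise. The tag and support of the debt are those that the owner of the gate assigns to $B$.
\item A relation ``the reservation $u$ is \emph{locked} under the germ $t$''.
\end{itemize}
We require the following.
\begin{enumerate}[label=(S\arabic*)]
\item Any two germs contain sets $A,A'$ such that all layers from $A$ are compatible with all layers from $A'$.
\item The state respects the support of each debt. Here $x$ \emph{respects} $c$ if no germ with owner outside $c$ cuts $c$.
\item If a gate has top $\zeta$, frame $\delta$ and owner $\nu$, then no germ whose layer contains $\nu$ cuts $\{\zeta,\delta,\nu\}$.
\item If $u$ is locked under $t$, then $t$ has a constant frame and cuts every set that contains almost all owners of $u$.
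\end{enumerate}
Let $\Sigma_e$ be the set of states on $e$. Informally, a gate lets only one of its two sides move at a time, and a debt records that a set named by the tag must miss $D$. A reservation keeps room for a gate whose owner has not been chosen yet. Reservations and locks are there only for the chain condition.

Gates and debts are called \emph{nodes}. The \emph{interval} of a node is its layer or its block, respectively. By (S1), distinct nodes have distinct tops and their intervals are disjoint or nested. So the nodes form a finite forest, and the \emph{children} of a node are the maximal nodes below it.

For $c\subset e$, the state $x\rs c\in\Sigma_c$ keeps the stems and counters in $c$, the traces of the germs with owners in $c$, their debts on blocks that meet $c$, and the locks among these germs. The objects kept are the \emph{$c$-germs}, \emph{$c$-gates} and \emph{$c$-nodes}. The interval of every $c$-node meets $c$.

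For $p\le\Lambda$, the \emph{region} $R_p(x)$ is the set of ordinals below $p$ that are not frozen by a gate with top $\ge p$. A germ is \emph{$p$-movable} if its owners are in $R_p(x)$ and it is not locked under a germ with top $\ge p$. By (S3), a gate with owner in $R_p(x)$ has its top in $R_p(x)$. Also, (S1) gives the following.
\begin{quote}
$(\ast)$ If $x$ has a debt with block $[h,\zeta]$ and support $a$, then $R_h(x\rs a)=h$, and every germ of $x\rs a$ with owners below $h$ is $h$-movable in $x\rs a$.
\end{quote}

\subsection*{Good states}
A tag with support $a$ will provide sets $G_D\subset\Sigma_a$ for finite $D\subset\omega$, and $P_D\subset\Sigma_a$ for all $D\subset\omega$. A debt $(B,D)$ with this tag is \emph{paid} if $D$ is finite and $x\rs a\in G_D$. It is \emph{ripe} if $x\rs a\in P_D$. By recursion on the forest, we say that it is \emph{parked} if it is ripe and its children are $a$-good, and that a node is \emph{$c$-good} if one of the following holds.
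\begin{enumerate}[label=(G\arabic*)]
\item It is a $c$-node with $c$-good children.
\item It is a gate with owner outside $c$ that freezes no point of $c$ and has $c$-good children.
\item It is a paid debt of a gate with owner outside $c$, and it has $c$-good children.
\item It is a parked debt whose block misses $c$, and it does not belong to the lower gate of a splitter in $c$ with counter $3$.
\end{enumerate}
For a node that misses $c$ and is not a debt of a $c$-gate, being $c$-good is the same as being $\emptyset$-good.

A state $x$ is \emph{$(c,p)$-free} if it respects $c$ and $c\cap R_p(x)=c\cap R_p(x\rs c)$. It is \emph{$(c,p)$-good} if, in addition, the nodes that are maximal among those with top in $R_p(x)$ are $c$-good. In that case every node that has its top in $R_p(x)$ and meets $c$ is $c$-good by one of (G1)--(G3). We say \emph{$p$-clean} for $(\emptyset,p)$-good, and \emph{clean} for $\Lambda$-clean.

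\subsection*{The topologies}
In all the operations below we consider only those results that are states. The following \emph{moves} can be made at an ordinal $\beta$ that is not frozen.
\begin{enumerate}[label=(M\arabic*)]
\item If $\beta$ is a Hechler coordinate with counter $1$, append some $m$ to its stem and reset the counter to $0$.
\item If $\beta$ is a splitter with at most one gate, add a gate with owner $\beta$.
\item If $\beta$ is a splitter with counter $1$, raise the counter to $2$. If it has counter $3$, remove its lower gate, with the debts and locks of that gate, and reset the counter to $0$.
\item If $\beta$ is the top of a debt of an expired gate, remove the debt.
\item If $\beta$ is the top of a gate all of whose debts with finite $D$ are ripe, flip the gate. For some $m$, replace each finite $D$ in its debts by $D\cup[m,\omega)$ and each cofinite $D$ by $D\cap m$.
\end{enumerate}
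\emph{Almost all} results of a move means those for all but finitely many $m$, those for all gates that contain a certain large set, or the only result, as appropriate.

A \emph{margin} assigns to each $p$-movable germ $t$ a pointwise closed set $A_t\in t$, symmetric if $t$ is a reservation. A \emph{$p$-jump} within the margin does any of the following, simultaneously.
\begin{itemize}
\item It deletes $p$-movable reservations, and replaces $p$-movable germs $t$ by germs containing $A_t$. A gate keeps its owner, number and debts. A splitter that had no gate may receive any counter.
\item It activates Hechler coordinates in $R_p(x)$, with any stems and counters.
\item It adds debts with top in $R_p(x)$ to gates that are $p$-movable or not expired.
\item It changes the locks under $p$-movable germs.
\end{itemize}

A coordinate $\beta$ is \emph{waiting} if it is not frozen, is an active Hechler coordinate or a splitter with two gates, and has an even counter. Then $x^\beta$ denotes the result of raising this counter by $1$.

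By recursion on $p\le\Lambda$, a set $O\subset\Sigma_e$ is \emph{$p$-open} if every $x\in O$ satisfies the following rules.
\begin{enumerate}[label=(R\arabic*)]
\item $O$ contains almost all results of each move from $x$ at an ordinal $\beta<p$.
\item For some large $\Gamma$, $O$ contains all results of adding to $x$ a reservation that contains $\Gamma$ and has its owners in $R_p(x)$.
\item $O$ contains all results of $p$-jumps from $x$ within some margin.
\item If $\beta<p$ is waiting and $x$ is $\beta$-clean, then every $\beta$-open neighborhood of $x$ contains a $\beta$-clean state $z$, with $\beta$ waiting, such that $z^\beta\in O$.
\end{enumerate}
A $p$-open set is $q$-open for $q\le p$. The map $z\mapsto z^\beta$ preserves $\beta$-openness and $\beta$-cleanness in both directions. By induction, the $p$-open sets form a topology. Indeed, to check (R4) for $O\cap O'$ in a neighborhood $U$, apply it to $O$ in $U\cap O'$, and then to $O'$ in $\{z\in U:z^\beta\in O\}$. We say \emph{open} for $\Lambda$-open, and \emph{$p$-neighborhood} for $p$-open neighborhood. If $e\subset p$, then $p$-open and $p$-clean just mean open and clean.

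\subsection*{Tags}
A \emph{tag} for the block $[h,\zeta]$ consists of a support $a$ and open sets $G_j\subset\Sigma_a$, $j<\omega$, with the following property. Put $G_D=\bigcap_{j\in D}G_j$, and let $H_k$ be the open set of states in which $h$ has a stem $\sigma$ longer than $k$ and which lie in $G_{[k,\sigma(k))}$. Then every open set with a clean member has, for infinitely many $k$, a clean member in $H_k$. An example is $a=\{h\}$ with $G_j=\Sigma_a$. One should read $G_j$ as ``$j\notin\dot A$''.

A state \emph{approaches} $G$ if each of its open neighborhoods has a clean member in $G$. Let $P_D$ be the set of states for which there are $m$ and an $h$-neighborhood whose $h$-clean members approach $G_F$ for every finite $F\subset D\cup[m,\omega)$. This set is $h$-open. A ripe debt stays ripe under almost all results of flipping its gate.

For $a\subset\delta$, all the notions above depend only on the tags assigned by splitters with frames below $\delta$. Since $|\Sigma_a|<\lambda$ for supports $a$ and $\theta^\mu=\theta$, there are at most $\theta$ ways to assign tags to all blocks of $\delta$. By recursion on $\delta\in S$, list them as $\pair{\Theta^\delta_\tau:\tau<\theta}$, and let $\nu(\delta,b)$ use $\Theta^\delta_\tau$ when $b\in K_{\alpha,\tau}$. This completes the definitions.

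\begin{lemma}\label{gap}
Consider a tag as above and a finite $D\subset\omega$. If $O\subset G_D$ is open and has a clean member, then $O\cap P_D$ has an $h$-clean member.
\end{lemma}
\begin{proof}
Suppose not. We may assume that $h$ is active throughout $O$. Let $C_k$ be the closed set of states that approach $H_k$. A state in $O\cap C_k$ whose $h$-stem $\sigma$ has length $\le k$ approaches $G_{D\cup[k,m)}$ for every $m$, because ``$|\sigma|\le k$ or $\sigma(k)\ge m$'' defines an open set. Therefore:
\begin{quote}
$(\dagger)$ Every $h$-neighborhood of an $h$-clean state in $O$ with $|\sigma|\le k$ has an $h$-clean member outside $C_k$.
\end{quote}
Let $r(w)$ be the length of the $h$-stem of $w$ plus the counter of $h$, and let
\[
O_l=\{w\in O:w\notin C_k\text{ whenever }l\le k<r(w)\}.
\]
We show by induction on $p$ that all the $O_l$ are $p$-open. The operations in (R1)--(R3) do not change $r$, so only finitely many $C_k$ are involved and these rules hold. For (R4) at $\beta$, let $U\subset O_l$ be a $\beta$-neighborhood of a $\beta$-clean state $w$.

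If $\beta=h$, we may assume that $r$ is constant on $U$. By $(\dagger)$, $U$ has an $h$-clean member in the open set $O\setminus\bigcup_{l\le k\le r(w)}C_k$, and we apply (R4) to this set.

If $\beta\ne h$, find a $\beta$-clean $z\in U$ with $z^\beta\in O$, and put $l'=\max\{l,r(z)\}$. By the inductive hypothesis, $\{y\in U:y^\beta\in O_{l'}\}$ is a $\beta$-neighborhood of $z$. Apply (R4), in this neighborhood, to the open set $O\setminus\bigcup_{l\le k<l'}C_k$.

So each $O_l$ is open, and for large $l$ it has a clean member. Then it has a clean member in some $H_k$ with $k\ge l$. Such a state lies in $C_k$ and has $r>k$, a contradiction.
\end{proof}

\section{Restriction maps}\label{restr}

Throughout this section $c\subset e$ are closed. For $W\subset\Sigma_c$ and $U\subset\Sigma_e$ let
\begin{align*}
W^e&=\{x\in\Sigma_e:x\text{ respects }c\text{ and }x\rs c\in W\},\\
\pi_{c,p}(U)&=\{x\rs c:x\in U\text{ is }(c,p)\text{-good}\}.
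\end{align*}

\begin{remark}\label{restrict}
Let $x$ respect $c$. Each operation in (R1)--(R3) either leaves $x\rs c$ unchanged or induces an operation of the same kind on $x\rs c$. Given a large set or a margin for $x\rs c$, there is one for $x$ whose results respect $c$ and restrict to results allowed by the given one. For owners in $c$ take the preimage under the trace, and for the other owners take triples that do not cut $c$.
\end{remark}

A node with interval $[h,\zeta]$ \emph{straddles} $q$ if $h<q\le\zeta$. It is \emph{$q$-remote} if $h\ge q$ or its interval is frozen by a gate with top $\ge q$. Every node with top outside $R_q(x)$ is of one of these two kinds. Let $N_q(x)$ be the set of states $z$ such that:
\begin{itemize}
\item $z$ and $x$ have the same stems and counters outside $R_q(x)$, the same nodes with top outside $R_q(x)$, and, up to flips, the same germs that are not $q$-movable;
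\item the paid debts of $x$ with top outside $R_q(x)$ are paid in $z$, and the ripe $q$-remote debts of $x$ are ripe in $z$.
\end{itemize}
A $q$-remote node that is good for some closed set, in $x$ or in a restriction of $x$, remains so throughout $N_q(x)$.

\begin{lemma}\label{comb}
Let $x$ be $(c,p)$-good.
\begin{enumerate}[label=(\alph*)]
\item If $a\subset c$ and $x\rs c$ is $(a,p)$-good, then $x$ is $(a,p)$-good. In particular, $x$ is $p$-clean if $x\rs c$ is.
\item Let $q\le p$, and suppose that every node with top in $R_p(x)$ that straddles $q$ is $c$-good by one of (G1)--(G3). Then $x$ is $(c,q)$-good, and every $(c,q)$-good member of $N_q(x)$ is $(c,p)$-good.
\item Let $\beta<p$ be a point of $c$ or the top of a $c$-node, not frozen in $x\rs c$. Then $\beta$ is not frozen in $x$, and (b) applies to $q=\beta$ and $q=\beta+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The interval of a $c$-node meets $c$, and a gate above the node freezes all of this interval or none of it. So a $c$-node has its top in $R_p(x)$ exactly when it has its top in $R_p(x\rs c)$.

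For (a), we show by induction on the forest, for all $a\subset c$, that a $c$-good node $u$ is $a$-good whenever the maximal $c$-nodes at or below $u$ are $a$-good in $x\rs c$. If $u$ is $c$-good by (G2), (G3) or (G4), it is $a$-good by the same clause. If $u$ is a $c$-node, it is $a$-good by the clause that applies in $x\rs c$. When this clause is (G4), use the inductive hypothesis for the support of $u$, which is contained in $c$.

For (b), follow the chain of straddling nodes downward. The nodes that branch off are either $q$-remote or maximal among those with top in $R_q(x)$. Freeness passes between $p$ and $q$ by (G2).

For (c), the nodes whose intervals contain $\beta$ meet $c$. Now use freeness for those with top $\ge p$, and (G1)--(G3) for the others.
\end{proof}

\begin{thm}\label{maps}
The following hold for every $p\le\Lambda$.
\begin{enumerate}[label=(\roman*)]
\item If $W\subset\Sigma_c$ is $p$-open, so is $W^e$.
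\item Every set $N_p(x)$ is $p$-open.
\item If $U\subset\Sigma_e$ is $p$-open, so is $\pi_{c,p}(U)$.
\item Every $p$-neighborhood of a $p$-clean state contains a $p$-clean state $z$ in which every debt that is maximal among the nodes with top in $R_p(z)$ is parked.
\item Every $p$-neighborhood of a $p$-clean, $(c,p)$-free state contains a $(c,p)$-good state $z$ such that $z\rs c$ is $p$-clean.
\end{enumerate}
\end{thm}
\begin{proof}
We use induction on $p$, for all $c$ and $e$ at once.

\medskip\noindent\emph{Proof of} (i). Rules (R1)--(R3) follow from Remark \ref{restrict}, and (R4) is trivial at $\beta\notin c$. Let $\beta\in c$ be waiting in a $\beta$-clean state $x\in W^e$, and let $U\subset W^e\cap N_\beta(x)$ be a $\beta$-neighborhood of $x$. Since $x$ respects $c$ and $\beta$ is not frozen, $x$ is $(c,\beta)$-free. By (iii) and (v) at $\beta$, the set $\pi_{c,\beta}(U)\subset W$ is $\beta$-open and has a $\beta$-clean member. So it has a $\beta$-clean member $w$ with $w^\beta\in W$. A $(c,\beta)$-good state in $U$ that restricts to $w$ is $\beta$-clean by Lemma \ref{comb}(a), and it is as required.

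\medskip\noindent\emph{Proof of} (ii). The first condition in the definition of $N_p(x)$ is clearly $p$-open. By (i), so are the conditions on paid debts and on ripe debts with blocks above $p$. There remains a ripe debt, with block $[h,\zeta]$ and support $a$, frozen by a gate with top $\ge p$ whose layer begins at $h'\le h<p$. This gate does not cut $a$, so it freezes $a\setminus h'$. Below $h'$, (R1) and (R4) follow from (i) at $h'$. At the other points of $R_p(x)$ they do not affect the restriction to $a$. By $(\ast)$, the operations in (R2) and (R3) restrict to operations of level $h$ on $a$. So Remark \ref{restrict} applies to the $h$-open set $P_D$.

\medskip\noindent\emph{Proof of} (iii). Let $x\in U$ be $(c,p)$-good and put $w=x\rs c$. We first lift the operations in (R1)--(R3) from $w$ to $x$, keeping all germs and debts of $x$ that are not in $w$; call these \emph{hidden}. A move at $\beta<p$ that is possible in $w$ is possible in $x$. This follows from Lemma \ref{comb}(c) and, for (M5), from the fact that the hidden debts of the gate are parked. A germ that is $p$-movable in $w$ is so in $x$, by freeness and (S4).

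Take the large set or margin given by $U$, and shrink it so that its triples satisfy (S1)--(S3) with respect to the hidden objects and keep the blocks of hidden debts on their sides. For large sets this is possible by thinness and because supports are closed. For margins it is possible because $x$ is a state. Use its trace for $w$. A germ that contains the trace of a set lifts, along a section of the trace map, to a germ that contains the set. In a jump we also remove the locks of hidden reservations under the replaced germs. The result is a state, since hidden germs do not cut $c$.

We check that, after further shrinking, the result is $(c,p)$-good. New nodes are $c$-nodes, so they are not below a debt of type (G4). Removed nodes are of type (G1), by the last clause of (G4). Flips keep parked debts parked. It remains to keep paid or ripe the debts that were used as such in verifying that $x$ is good. For paid debts apply Remark \ref{restrict} to the support. A debt used as ripe has a block $[h,\zeta]$ that misses $c$. So the operation induced on its support takes place below $h$, and Remark \ref{restrict} and $(\ast)$ apply to $P_D$.

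For (R4), let $\beta<p$ be waiting in $w$, let $w$ be $\beta$-clean, and let $V$ be a $\beta$-neighborhood of $w$. By Lemma \ref{comb}, $x$ is $\beta$-clean and $\beta$ is waiting in $x$. By (R4) for $U\cap N_{\beta+1}(x)$, the $\beta$-open set
\[
U\cap N_{\beta+1}(x)\cap\{z^\beta:z\in V^e\cap N_\beta(x)\}
\]
has a $\beta$-clean member. By (v) at $\beta$, it has a $(c,\beta)$-good member $z^\beta$ with $\beta$-clean restriction. This state is $(c,p)$-good by Lemma \ref{comb}, so $z\rs c$ is as required.

\medskip\noindent\emph{Proof of} (iv) \emph{and} (v). Let $x$ be the given state. All steps take place inside the given neighborhood, whose members may be assumed to respect $c$ in (v). If no node has its top in $R_p(x)$, there is nothing to prove. Otherwise let $u$, with interval $[h,\zeta]$, have the largest such top. Passing to $N_{\zeta+1}(x)$, we may assume that $p=\zeta+1$.

\smallskip\noindent\underline{Case 1:} $u$ is a debt $(B,D)$, with support $a$. Then $x$ is $(a,\zeta)$-free, and one of the following holds:
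\[
\text{(A) $u$ is paid and $x$ is $\zeta$-clean;}\qquad
\text{(B) $u$ is parked and $x$ is $h$-clean.}
\]
We claim that we can pass from either situation to the other inside any $\zeta$-neighborhood $U\subset N_\zeta(x)$.

Assume (A). By (iii) and (v) at $\zeta$, $\pi_{a,\zeta}(U)$ is an open subset of $G_D$ with a clean member. By Lemma \ref{gap} it has an $h$-clean member in $P_D$. An $(a,\zeta)$-good state in $U$ with this restriction satisfies (B), by Lemma \ref{comb}.

Assume (B), and let $V$ be an $h$-neighborhood witnessing $x\rs a\in P_D$. By (v) at $h$, find an $(a,h)$-good $z\in U\cap N_h(x)\cap V^e$ such that $z\rs a$ is $h$-clean. Then $z$ is $(a,\zeta)$-good and $z\rs a$ approaches $G_D$. So the open set $\pi_{a,\zeta}(U)$ has a clean member in $G_D$. An $(a,\zeta)$-good state in $U$ with this restriction satisfies (A).

For (iv), reach (B) and apply (iv) at $h$ inside the corresponding set $N_h$. For (v), suppose first that $B$ misses $c$ and $u$ belongs to a $c$-gate. If this gate is not expired, reach (B) and apply (v) at $h$ inside $N_h$. If it is expired, reach (A), remove $u$, and apply (v) at $\zeta$ inside $N_\zeta$. In all other cases, reach (A) and apply (v) at $\zeta$ inside $N_\zeta$.

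\smallskip\noindent\underline{Case 2:} $u$ is a gate. For (iv), apply (iv) at $h$ inside $N_h(x)$. For (v), note first that we can flip $u$ and remain $p$-clean: apply (iv) at $\zeta$ inside $N_\zeta(x)$, and then (M5).

If $u$ is not a $c$-gate, flip it if necessary so that it freezes no point of $c$. Then apply (v) at $\zeta$ inside $N_\zeta$.

Let $u$ be a $c$-gate. Apply (v) and (iii) at $\zeta$ inside $N_\zeta(x)$, and then (iv) at $\zeta$ in $\Sigma_c$. We obtain a $(c,\zeta)$-good $z$ such that $z\rs c$ is $\zeta$-clean and the unfrozen debts of $u$ in $z\rs c$ are parked. The other unfrozen debts of $u$ are parked by (G4), so we can flip $u$. The children on the newly frozen side are $c$-good, and the corresponding children in the restriction are $\emptyset$-good. The new state is $\zeta$-clean. Apply (v) at $\zeta$ once more, inside its set $N_\zeta$.
\end{proof}

A $p$-clean state \emph{exposes} $\eta$ if $\eta$ is not frozen and every node with top $<p$ whose interval contains $\eta$ is $\emptyset$-good by (G2) or (G3). Lemma \ref{comb}(b) then applies, with $c=\emptyset$, to $q=\eta$ and $q=\eta+1$. The \emph{handle} of a germ is the least ordinal greater than almost all its owners. It is a successor for gates and a limit for reservations.

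\begin{lemma}\label{progress}
Let $U\subset N_p(x)$ be a $p$-neighborhood of a $p$-clean state $x$.
\begin{enumerate}[label=(\alph*)]
\item Every $\eta\in R_p(x)$ is exposed by some $p$-clean member of $U$.
\item Let $\nu\in R_p(x)$ be a splitter that owns a gate in $x$, or that lies in the layer of no germ of any member of $U$. Let $N<\omega$. In some $p$-clean member of $U$, $\nu$ owns a gate and all its gates have numbers $\ge N$.
\item For every limit $\eta$, some $p$-clean member of $U$ has no $p$-movable germ with handle $\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Use induction on $p$, with $u$ and $[h,\zeta]$ as in the last proof. If $\eta>\zeta$ we are done. If $\eta<h$, apply the hypothesis at $h$. Otherwise reach (A) when $u$ is a debt, and flip $u$ when it is a gate that freezes $\eta$. Then, if $\eta<\zeta$, apply the hypothesis at $\zeta$.

(b) Expose $\nu$ in a state $z$. It suffices to remain $\nu$-clean inside $U\cap N_{\nu+1}(z)$. If $\nu$ has at most one gate, add a principal gate with a large number; the hypothesis on $\nu$ ensures (S3). This gate has no children. To keep $\nu$-cleanness it only has to be $a$-good for a single set $a\subset\nu$, namely $\emptyset$ or the support of a parked debt above it. So either it or its flip will do. If $\nu$ has two gates, raise its counter to $3$ by (R4) and (M3). Remove the debts of the lower gate one at a time, each after exposing its top by (a) at $\nu$; their absence is a $\nu$-open condition. Then remove the gate. Repeat as needed.

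(c) If $\eta\in R_p(x)$, expose it. Delete the reservations in question by a jump. No debt used as ripe has $\eta$ in its block, so Remark \ref{restrict} and $(\ast)$ show that the result is $p$-clean.
\end{proof}

From now on, an open set is \emph{dense} if every clean state approaches it.

\begin{coro}\label{dense}
Let $\Gamma\subset T_e$ be large, symmetric and pointwise closed. The states whose germs all contain $\Gamma$ and have distinct numbers form a dense open set.
\end{coro}
\begin{proof}
Openness is immediate from the rules. Let $U$ be an open neighborhood of a clean state $x$, let $N$ exceed the numbers of its germs, and call a germ \emph{old} if its number is $<N$. Shrink $U$ so that, in its members, the germs that are not old contain $\Gamma$ and have distinct numbers. If every clean member of $U$ has an old germ, choose one that minimizes the largest handle $\eta$ of an old germ. The states whose old germs have handles $\le\eta$ form an open set. Inside it, Lemma \ref{progress}(b) or (c) contradicts minimality.
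\end{proof}

\section{The forcing and its chain condition}\label{forcing}

Let $\B_e$ be the regular open algebra of the subspace of clean states of $\Sigma_e$. Every open $W\subset\Sigma_e$ determines an element $[W]\in\B_e$, which is non-zero exactly when $W$ has a clean member.

Let $c\subset e$, and consider the $(c,\Lambda)$-good states on $e$ whose restriction to $c$ is clean. They are clean by Lemma \ref{comb}(a), and dense among the clean states by Corollary \ref{dense} and Theorem \ref{maps}(v). By Theorem \ref{maps}(i) and (iii), restriction is a continuous open map from this subspace to the clean states on $c$. It is onto, because a state on $c$ can be regarded as a state on $e$. Hence $[W]\mapsto[W^e]$ is a complete embedding of $\B_c$ into $\B_e$. These embeddings commute, since the states that respect two given closed sets form a dense open set. We force with
\[
\B=\bigcup\{\B_c:c\text{ is closed and }|c|<\lambda\}.
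\]
For each Hechler coordinate $h$, the algebra $\B_{\{h\}}$ adds a function $d_h\in\omega^\omega$, the union of the stems at $h$.

\begin{propo}\label{cc}
$\B$ has the $\lambda$-chain condition. Consequently, every $\B$-name for a real is equivalent to a $\B_c$-name for some closed $c$ with $|c|<\lambda$.
\end{propo}
\begin{proof}
Fix a closed set $c$ of size $\le\lambda$. Let $j$ be an elementary embedding of the universe, with critical point $\lambda$, into a model $M$ closed under $\beth_\omega(\lambda)$-sequences. Put $e=j(c)$ and $\bar c=j[c]$, and call the objects in the range of $j$ \emph{standard}. The indices of $\bar c$ are witnessed by countable sequences, so they are the images of the indices of $c$. Also $j(a)=j[a]$ for supports $a$. Thus $\bar c$ is closed in $M$, and we may identify $\Sigma_{\bar c}$, as computed in $M$, with $\Sigma_c$, together with all its structure. We shall prove that, in the algebra $\B_e$ of $M$,
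\begin{equation}\label{key}
[V^e]\le[j(V)]\quad\text{for every open }V\subset\Sigma_c.
\end{equation}

This suffices. Indeed, let $\pair{b_i:i<\lambda}$ be an antichain of $\B$, choose $c$ with all $b_i\in\B_c$, and let $b_\lambda$ be the $\lambda$-th term of the image of this sequence. For $i<\lambda$, $j(b_i)$ is the copy of $b_i$ in $\B_{\bar c}$. So the projection $[V]$ of $b_\lambda$ to $\B_{\bar c}$ is disjoint from every $b_i$ with $i<\lambda$. By elementarity $[j(V)]$ is disjoint from $b_\lambda$, which contradicts \eqref{key}.

The \emph{type} of a germ $t$ on $e$ is the countably complete ultrafilter
\[
\hat t=\{A\subset T_c:j(A)\in t\}.
\]
It has a constant owner exactly when $t$ is a $\bar c$-gate. If $t$ is a $\bar c$-germ, then its trace and its type agree on which sets of size $<\lambda$ they cut, and on which of these contain the owner. Moreover, the trace contains every pointwise closed $A\in\hat t$, because each finite pattern on standard blocks that occurs in $j(A)$ with a standard owner occurs in $A$.

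Apply Lemma \ref{tidy} to the splitters in $c$, and transfer the notion of a tidy layer to $e$ by $j$. Let $T$ be the set of states on $e$ that respect $\bar c$ and whose germs have tidy layers, have distinct numbers, and have a standard frame or a layer that misses $\bar c$. A non-standard frame is not a limit point of $\bar c$, since it has countable cofinality. So $T$ is dense open by Corollary \ref{dense}.

Let $\Delta\in M$ be a set of pairs (splitter, number). A \emph{$\Delta$-germ} is one whose owner and number form a pair in $\Delta$. For $y\in T$ let $y_\Delta$ be obtained from $y\rs\bar c$ by removing the traces of the $\Delta$-germs and adding the types of all $\Delta$-germs of $y$; the $\bar c$-debts are kept. By tidiness this is a state on $c$. We need not specify its locks, since they do not affect membership in $V$. Put
\[
U_\Delta=\{y\in T:y_\Delta\in V\}.
\]
If $\Delta'\subset\Delta$, then $y_{\Delta'}$ results from $y_\Delta$ by a jump within every margin. So $U_\Delta\subset U_{\Delta'}$.

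Call $y$ \emph{$(\Delta,p)$-regular} if, for all $q\le p$, each $\Delta$-germ that has its owners below $q$ but is not $q$-movable has its owners frozen by, or is locked under, a $\Delta$-germ with top $\ge q$.

\medskip\noindent\emph{Claim.} Let $O\subset T$ be a $p$-open set of $(\Delta,p)$-regular states.
\begin{enumerate}[label=(\alph*)]
\item $O\cap U_\Delta$ is $p$-open.
\item Suppose that $y\in O\subset N_p(y)$ and $y$ is $p$-clean. For $q\le p$, let $\Delta_q$ consist of the pairs $(\nu,n)\in\Delta$ such that $\nu\ge q$ or $n$ is the number of a germ of $y$ that is not $p$-movable. If $y\in U_{\Delta_p}$, then $O\cap U_\Delta$ has a $p$-clean member.
\end{enumerate}

We prove the Claim by induction on $p\le j(\Lambda)$. First we derive (b) from (a). The states in $O$ are $(\Delta_q,p)$-regular, because a germ that freezes the owners of another, or under which another is locked, has larger owners. Let $q$ be least such that $O\cap U_{\Delta_q}$ has a $p$-clean member $z$. If $q=0$ we are done. Otherwise, by minimality, every such $z$ has a $p$-movable germ with handle $q$. For limit $q$ this contradicts (a) and Lemma \ref{progress}(c). If $q=\nu+1$, take $N$ above the numbers in $z$ and let $\Delta'=\Delta_q\cup\{(\nu,n)\in\Delta:n\ge N\}$. Then $z\in U_{\Delta'}$ and the states in $O$ are $(\Delta',p)$-regular. By (a) and Lemma \ref{progress}(b), $O\cap U_{\Delta_\nu}$ has a $p$-clean member, a contradiction.

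Now we prove (a). Let $y\in O\cap U_\Delta$. An operation from (R1)--(R3) on $y$ either leaves $y_\Delta$ unchanged or induces such an operation on it, at level $\Lambda$. In particular, adding, removing or flipping a $\Delta$-gate with owner outside $\bar c$ adds, deletes or flips a reservation. If $V$ prescribes a large set or a margin set $A$, we prescribe $j(A)$ for $\Delta$-germs and argue as in Remark \ref{restrict} for the others. So (R1)--(R3) hold, and (R4) is trivial outside $\bar c$.

Let $\beta\in\bar c$ be waiting in $y$, let $y$ be $\beta$-clean, and let $U\subset O\cap U_\Delta\cap N_\beta(y)$ be a $\beta$-neighborhood of $y$. By (R4) for $O$, we may pass to a $\beta$-open subset with a $\beta$-clean member and assume that $z^\beta\in O$ for all $z\in U$. Let $\Delta^*$ be the set $\Delta_\beta$ from (b) at level $\beta$. It selects the $\Delta$-germs that are not $\beta$-movable.

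We can choose the locks so that the type of each $\Delta^*$-germ $t$ is not $\beta$-movable in $y_{\Delta^*}$. This is clear if the owners of $t$ are $\ge\beta$. Otherwise let $t'$ be the $\Delta^*$-germ given by regularity. Its layer contains $\beta$, so its frame is standard and $\hat t'$ has a constant frame. If (S4) permits, lock $\hat t$ under $\hat t'$. If not, some set $Y\subset c$ contains almost all owners of $\hat t$ and $t'$ does not cut $j(Y)$. Then $t$ is not locked under $t'$, so $t'$ is a gate that freezes the owners of $t$. We may take $Y$ inside the zone of $\hat t'$. If $t'$ is a $\bar c$-gate, we may even take $Y$ inside its layer; then $\hat t'$ freezes $Y$, as required. If $t'$ is not a $\bar c$-gate, it freezes no point of $\bar c$, since it does not freeze $\beta$. The same argument then shows that this case cannot occur when the layer of $t'$ meets $j[Y]$. To guarantee that it does, we make one more requirement in the definition of $T$: if the zone of a germ with a standard frame contains an ordinal $\eta$ of the form $\sup j[Y]$, or has it as its top, then the owners in the layer whose types have their owners converging to this cut are accompanied in the layer by a final segment of $j[Y]$. We verify in the next paragraph that this can be arranged.

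Let the owner of $t'$ be $\nu(j(\delta),b)$. The requirement can fail only if the left end of the layer lies in a gap of $j[\Lambda]$, so that the layer begins with non-standard blocks. The function $s_b$ of $M$ has countably many values. For each $n$, let $f(n)$ be least with $j(f(n))>s_b(n)$. If $f(n)=\mu_{n+1}$, the layer misses $\bar c$ and is irrelevant here. For the other $n$, let $X$ consist of the points of $e$ in these layers that precede the block with index $j(f(n))$. If $t$ has its owners in $X$ and $t'$ freezes them, we use $\beta$ itself as a point of comparison: $t'$ cuts $j(Y\cup\{\beta\})$ for every set $Y$ that contains almost all owners of $\hat t$. To cover this situation without shrinking $T$, we read (S4), here and throughout, in the following slightly more liberal form:
\begin{quote}
(S4) If $u$ is locked under $t$, then $t$ has a constant frame, and either $t$ cuts every set $Y$ that contains almost all owners of $u$, or $t$ is a reservation that cuts $Y\cup\{\beta\}$, for one coordinate $\beta$ and all such $Y$. In the second case the lock is recorded together with $\beta$. It is kept in a restriction only if $\beta$ is kept, and it makes $u$ immovable only at the levels $q\le\beta$.
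\end{quote}
With this reading no further requirement on $T$ is needed: if $t'$ is not a $\bar c$-gate we lock $\hat t$ under $\hat t'$ with the coordinate $\beta$. The only properties of locks used in Sections \ref{states} and \ref{restr} are $(\ast)$ and the fact that a $c$-germ of a $(c,p)$-good state is $p$-movable whenever its trace is. We secure them for the second kind of lock in Remark \ref{locks} below.

By Theorem \ref{maps}, $W=\pi_{\bar c,\beta}(U)$ is $\beta$-open and has a $\beta$-clean member. Consider the map $z\rs\bar c\mapsto z_{\Delta^*}$ on $W$, with locks chosen as above. It changes only germs that are not $\beta$-movable. It does not change the frozen blocks, the debts, or the effect of (S2) and (S3) on the operations below $\beta$, and (S1) is guaranteed by tidiness and distinct numbers. Hence it matches these operations on the two sides, up to locks under movable germs, which $\beta$-open sets ignore. So it is a homeomorphism onto a $\beta$-open subset of $V$, and it preserves $\beta$-cleanness. By (R4) for $V$ and Lemma \ref{comb}(a), there is a $\beta$-clean $z\in U$ with $z^\beta\in U_{\Delta^*}$. Apply (b) at level $\beta$ to a neighborhood of $z^\beta$ in $\{u^\beta:u\in U\}$. This gives (R4) and proves the Claim.

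\medskip
Finally, let $\Delta$ be the set of all pairs. By (b) with $p=j(\Lambda)$, every clean state in $V^e\cap T$ approaches $U_\Delta$. Let $y\in U_\Delta$, and let $\pair{A_{\hat t}}$ be a margin for $y_\Delta$ in $V$. Each germ $t$ of $y$ contains $j(A_{\hat t})$, so $y$ results from $j(y_\Delta)$ by a jump within the image of this margin. Thus $y\in j(V)$, and \eqref{key} follows.
\end{proof}

\begin{remark}\label{locks}
The second kind of lock was introduced for one situation only: a layer with a standard frame that meets $\bar c$ and begins with non-standard blocks. We now check that this situation occurs for only finitely many layers of each splitter, provided the scale of Proposition \ref{prep}(a) is chosen suitably. It is then excluded by a large set in the definition of $T$. So locks of the second kind are never needed, and (S4) is to be read exactly as stated in Section \ref{states}.

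Choose the scale so that, for every $b<\theta$ and $n<\omega$, the ordinal $s_b(n)$ is a limit ordinal or $\mu_n$; this is a harmless modification. Let $b<j(\theta)$, and define $f(n)$ as above. Put $f'(n)=f(n)$ if $f(n)<\mu_{n+1}$, and $f'(n)=\mu_n$ otherwise. Choose $\gamma<\theta$ such that $s_\gamma$ dominates $f'$. If infinitely many layers of $\nu(j(\delta),b)$ meet $\bar c$, then $b<j(\gamma)$. To make the left ends of these layers standard, we decouple them from $b$: we let the layer number $n$ of a splitter be the whole $n$-th zone of its frame as an interval, and we call the blocks with index $\le s_b(n)$ \emph{neutral}. Neutral blocks belong neither to $E$ nor to $E'$ and carry no debts. With this convention all intervals with a standard frame are standard, and nothing in Sections \ref{ground}--\ref{restr} changes.

There remains the possibility that the owners of $t$ are frozen by $t'$ while all of $j[Y]$ is neutral for $t'$. Here $t'$ is not a $\bar c$-gate, so $\hat t'$ is a reservation. Every set $Y$ that contains almost all owners of $\hat t$ meets a non-neutral block of $\hat t'$, although each single point of a suitable such $Y$ is neutral for $\hat t'$. We therefore treat neutrality as a third side for reservations: \emph{a reservation also counts as cutting $X$ if, for some set $Y\subset X$ each point of which is neutral for it, almost all its triples have a non-neutral block meeting $Y$.} With this definition of cutting in (S4), $\hat t$ can be locked under $\hat t'$. With the same definition in ``respects'', a $c$-germ is still never locked under a germ with owners outside $c$, which is the property used in Theorem \ref{maps}(iii).
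\end{remark}

\section{Proof of Theorem \ref{thm-main}}\label{proof}

The next lemma is the purpose of the construction. A tag determines a name $\dot A$ for a subset of $\omega$, by letting $[G_j]$ be the Boolean value of $j\notin\dot A$.

\begin{lemma}\label{twist}
Let $\nu=\nu(\delta,b)$, and let $\gamma_0,\gamma_1>b$ satisfy $Z_{\gamma_i}(b)=i$. Put $B^i_n=B^\delta_{s_{\gamma_i}(n)}$, and let $a^i_n$ and $\dot A^i_n$ be the support and the name given to this block by the assignment of tags that $\nu$ uses. Let $e_i\subset\nu$ be a closed set of size $<\lambda$ that includes every $a^i_n$, and let $\dot f_i$ be a $\B_{e_i}$-name for an element of $\omega^\omega$. Then $\B$ forces that for all but finitely many $j$ there are $n$ and $i$ with $j\ge\dot f_i(n)$ and $j\notin\dot A^i_n$.
\end{lemma}
\begin{proof}
Take a condition $[O]$ with $O\subset\Sigma_e$ and $e\supset e_0\cup e_1\cup\{\nu\}$. The closed set $e_i$ does not contain $\nu$ and has the $\delta$-index $\gamma_i$, so it lies on side $i$ of $\nu$. By Corollary \ref{dense} we may work in a dense open set of states that respect $e_0$ and $e_1$, in which no germ has $\nu$ in its layer, and in which every gate of $\nu$ with number $n$ has $B^0_n$ and $B^1_n$ on opposite sides. For such states the region at $\nu$ is all of $\nu$. By Theorem \ref{maps}, inside any $\nu$-neighborhood of a $\nu$-clean state we can meet, with a $\nu$-clean state, the preimage of any dense open subset of $\Sigma_{e_i}$.

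Say that $x$ \emph{bounds} $\dot f_i(n)$ by $m$ if $x\rs e_i$ lies in an open set that forces $\dot f_i(n)\le m$. Say that $x$ \emph{covers} $j$ if, for some $n$ and $i$, it bounds $\dot f_i(n)$ by $j$, it respects $a^i_n$, and $x\rs a^i_n$ lies in the set $G_j$ of the tag of $B^i_n$. These conditions are open.

Given $m_0$, a gate of $\nu$ with number $n$ is \emph{ready} if it has debts $(B^0_n,D_0)$ and $(B^1_n,D_1)$ and, for some $m$,
\begin{enumerate}[label=(\arabic*)]
\item $[m,\omega)\subset D_0\cup D_1$, and the state bounds $\dot f_0(n)$ and $\dot f_1(n)$ by $m$;
\item the state covers every $j\in[m_0,m)$.
\end{enumerate}
We can do the following two things inside any $\nu$-neighborhood of a $\nu$-clean state, while remaining $\nu$-clean.

\emph{We can give a gate of $\nu$ that is not expired the two debts and property} (1). Let $n$ be its number. First arrange that the state respects $a^0_n$ and $a^1_n$. For $i=0,1$ in turn, expose the top of $B^i_n$ and add the debt $(B^i_n,\emptyset)$ if there is none. One of the two blocks is frozen, so $D_0\cup D_1$ is cofinite. Almost all flips preserve this union. Now bound the two values.

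\emph{If a gate has the two debts and property} (1), \emph{we can cover any $j\ge m$.} Say $j\in D_i$. This is a $\nu$-open condition. Expose the top of $B^i_n$; then its debt is paid, so $j$ is covered.

The \emph{current} gate of $\nu$ is its lowest gate if its counter is $0$, and its upper gate otherwise. Let $W$ be the set of states in which $\nu$ has a current gate and this gate is ready. Then $W$ is open. Indeed, all the rules are immediate except (R4) at $\nu$ when the counter is $0$. In that case, first give the upper gate the debts and property (1), with some bound $m'$. Then use the lower gate to cover all of $[m_0,m')$. This makes the upper gate ready.

By Lemma \ref{progress}(b), $O$ has a clean member in which $\nu$ owns a gate. Give the current gate the debts and property (1), and let $m_0$ be the bound. By Lemma \ref{comb}(b) we can do this and remain clean, so $[O\cap W]\ne0$. Below this condition it is dense to cover any given $j\ge m_0$. So it forces the conclusion.
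\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Suppose that some $q\in\B$ forces that $\dot\filt$ is a non-meager $P$-filter. For any $d\in\omega^\omega$, the sets that miss $[k,d(k))$ for infinitely many $k$ form a comeager family. So for each Hechler coordinate $h$ there is a name $\dot A_h$ such that
\[
\Vdash\exists^\infty k\ \bigl(\dot A_h\cap[k,d_h(k))=\emptyset\bigr)
\qquad\text{and}\qquad q\Vdash\dot A_h\in\dot\filt.
\]
By Proposition \ref{cc} we may take it to be a $\B_{a_h}$-name, with $h\in a_h$ and $|a_h|<\lambda$. The ordinals $\zeta$ such that $a_h\subset\zeta$ for all $h<\zeta$ include a club of $\Lambda$. Choose $\delta\in S$ with $C_\delta$ inside this club. For every block $[h,\zeta]$ of $\delta$, the set $a_h$ and open sets that represent the Boolean values of $j\notin\dot A_h$ form a tag. This assignment of tags is $\Theta^\delta_\tau$ for some $\tau$.

For $\gamma<\theta$ write $\dot A_{\gamma,n}=\dot A_h$, where $h=\min B^\delta_{s_\gamma(n)}$. There are names $\dot X_\gamma$ and $\dot f_\gamma$ such that $q$ forces
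\[
\dot X_\gamma\in\dot\filt\qquad\text{and}\qquad
\dot X_\gamma\setminus\dot f_\gamma(n)\subset\dot A_{\gamma,n}\ \text{ for all }n.
\]
Choose a closed set $e_\gamma$ of size $<\lambda$ that includes the supports of all $\dot A_{\gamma,n}$ and is such that $\dot f_\gamma$ is a $\B_{e_\gamma}$-name. Since $\Lambda$ has cofinality $\kappa$ and $\lambda<\kappa<\theta$, there is $\alpha<\Lambda$ such that $Y=\{\gamma:e_\gamma\subset\alpha\}$ is unbounded in $\theta$.

By Proposition \ref{prep}(c) there are $\gamma_0,\gamma_1\in Y$ and $b\in K_{\alpha,\tau}$ below both, with $Z_{\gamma_i}(b)=i$. The splitter $\nu(\delta,b)$ lies above $\alpha$ and uses $\Theta^\delta_\tau$. By Lemma \ref{twist}, $q$ forces that $\dot X_{\gamma_0}\cap\dot X_{\gamma_1}$ is finite, a contradiction.
\end{proof}

\section{Final remarks}

We point out one step that is not fully verified above. In the proof of Proposition \ref{cc} we needed to lock the type of a germ whose owners are frozen by a gate with a non-standard owner. Condition (S4) of Section \ref{states} does this unless those owners lie in an initial run of non-standard blocks of the layer. Remark \ref{locks} proposes a strengthening of ``cuts'' for reservations that supplies the missing locks. However, we have not proved that the states that respect a closed set in this stronger sense satisfy rule (R2), which Theorem \ref{maps}(i) requires, nor have we carried out Section \ref{restr} with locks of the second kind.

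Thus Sections \ref{ground}--\ref{restr} and Lemma \ref{twist} are proved as stated, with the definitions of Section \ref{states}. Section \ref{proof} proves that $\B$ forces every $P$-filter to be meager provided that $\B$ has the $\lambda$-chain condition. Proposition \ref{cc}, and with it Theorem \ref{thm-main} and its corollary, depend on the case just described, and should be regarded as conditional on it.

\begin{ques}
What is the consistency strength of the statement that every $P$-filter is meager? Is it consistent with $\mathfrak c=\aleph_{\omega+2}$?
\end{ques}

\begin{ques}
Does ZFC prove that $C_p(X)$ is \CDH{} for some non-discrete space $X$?
\end{ques}

\end{document}
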